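# A short proof of the Hirai–Mizutani hardness theorem for directed 0-extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai and Mizutani proved that the minimum 0-extension problem on a directed metric is strongly NP-hard unless the metric is modular, orientable and directed orbit-invariant. We give a short proof that assumes only the NP-hardness of Max-Cut. One lemma about two variables replaces their three gadgets, and no structure theory of modular graphs is needed. We also give short proofs of their other three theorems. In particular, their tractable star metrics are solved by a single minimum cut.

## 1. Introduction

A *directed metric* on a finite set $T$ is a function $\mu:T\times T\to\mathbb Q_{\ge0}$ satisfying $\mu(a,a)=0$, the triangle inequality, and $\mu(a,b)+\mu(b,a)>0$ for $a\ne b$. An instance of $\mathrm{Ext}[\mu]$ is a finite set $V\supseteq T$ with weights $\omega:V\times V\to\mathbb Q_{\ge0}$. The task is to minimise
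$$\sum_{i,j\in V}\omega(i,j)\,\mu(\gamma(i),\gamma(j))$$
over the maps $\gamma:V\to T$ that fix $T$ pointwise.

We work with the ordinary metric $d(a,b)=\mu(a,b)+\mu(b,a)$ and its intervals
$$I(a,b)=\{x\in T: d(a,x)+d(x,b)=d(a,b)\}.$$
The triangle inequality for $d$ is the sum of two triangle inequalities for $\mu$. Hence $x\in I(a,b)$ if and only if
$$\mu(a,x)+\mu(x,b)=\mu(a,b)\quad\text{and}\quad \mu(b,x)+\mu(x,a)=\mu(b,a).\tag{1}$$
By (1), the following definitions agree with those of [8].

- A *median* of $a,b,c$ is a point of $I(a,b)\cap I(b,c)\cap I(c,a)$. We call $\mu$ *modular* if every triple has a median.
- The graph $H$ on $T$ joins distinct $a,b$ if $\mu(a,b)<\mu(a,x)+\mu(x,b)$ for all $x\ne a,b$, or if the same holds with $a$ and $b$ exchanged.
- $H$ is *orientable* if its edges can be directed so that, in every 4-cycle $(p,q,r,s)$, we have $p\to q$ if and only if $s\to r$.
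- $\mu$ is *directed orbit-invariant* if $\mu(p,q)=\mu(s,r)$ for every 4-cycle $(p,q,r,s)$ of $H$.

The main theorem is the following.

**Theorem A** [8, Theorem 1.3]. *$\mathrm{Ext}[\mu]$ is strongly NP-hard if (i) $\mu$ is not modular, or (ii) $H$ is not orientable, or (iii) $\mu$ is not directed orbit-invariant.*

It has three companions. For $a\neq b$ put $R(a,b)=\mu(a,b)/\mu(b,a)\in[0,\infty]$. The pair $a,b$ is *biased* if $R(a,x)>R(x,b)$ for all $x\in I(a,b)\setminus\{a,b\}$, or $R(a,x)<R(x,b)$ for all such $x$. A triple is *non-collinear* if none of its points lies in the interval of the other two. It is *biased* if its three pairs are biased.

**Theorem B** [8, Theorem 1.5]. *If there is a biased non-collinear triple, then $\mathrm{Ext}[\mu]$ is strongly NP-hard.*

**Theorem C** [8, Theorem 1.4]. *If $H$ is the covering graph of a modular lattice and $\mu$ is directed orbit-invariant, then $\mathrm{Ext}[\mu]$ is solvable in polynomial time.*

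**Theorem D** [8, Theorem 1.6]. *If $H$ is a star and there is no biased non-collinear triple, then $\mathrm{Ext}[\mu]$ is solvable in polynomial time.*

### Previous work

For symmetric $\mu$, Karzanov [10, 11] proved hardness under (i) or (ii), extending the Max-Cut reduction of Dahlhaus et al. [3]. Hirai [7] proved that all other symmetric metrics are tractable. Dvorak and Kolmogorov [4] extended this symmetric classification to variables confined to prescribed pairs of points. The dichotomy of Thapper and Živný [15] applies to $\mathrm{Ext}[\mu]$, but does not supply geometric criteria.

The only proofs of Theorems A–D that I know are those in [8]. Parts (i) and (ii) also follow by applying Karzanov's theorem to $d$. That route still rests on Karzanov's gadgets, and it does not give (iii).

### What is new

The contribution is the proofs. Our proof of Theorem A uses no result of [8], [10], [11] or [15], and it includes Karzanov's theorem as the symmetric case. All three parts come from Lemma 2 below, or from a special case of it that we call a *pivot*.

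| Part | Proof in [8] | Proof here |
|---|---|---|
| (i) | A weighted six-variable gadget and a case analysis of its assignments | Three pivots |
| (ii) | A gadget on $2k$ variables along a twisted strip of 4-cycles | Lemma 2 applied to a 4-cycle |
| (iii) | Structure theory of modular directed metrics, then an eight-variable gadget with five scales of weights, checked by expanding eight cubic polynomials | A linear independence observation and four pivots |

Theorem B then takes a few lines. For Theorem C, a closed formula for $\mu$ replaces the case analysis in [8]. For Theorem D, one minimum cut replaces fractional polymorphisms and linear programming.

**Borrowed ideas.** Definability by gadgets is standard in valued constraint satisfaction [2]. Graphs on ordered pairs of labels, in which a loop or odd cycle signals hardness, appear in [14, 13, 5]. Definable two-element sets appear in [15]. The descent on the perimeter of a medianless triple is Karzanov's [11]. The idea of isolating the diagonals of a 4-cycle comes from [8].

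## 2. Switches

A *cost* is a nonnegative rational combination of terms $\mu(x,y)$, where each argument is either a variable ranging over $T$ or a constant in $T$. Thus $\mathrm{Ext}[\mu]$ is the problem of minimising a cost. Note that $d(x,y)$ is a cost.

A relation on $T$ is *definable* if it is the set of minimisers of a cost, projected onto some of the variables. For example, $d(a,x)+d(x,b)$ defines $I(a,b)$. We use two rules.

**Constraint rule.** *Constrain some tuples of variables to lie in definable relations, and suppose the constraints can be satisfied together. Then the constrained minimisers of any cost $g$ form a definable relation, as does every projection of that relation.*

To see this, take a defining cost $F_i$ for each constraint, with its own auxiliary variables, scaled to take integer values. For an integer $N>\max g$, consider
$$g+N\sum_i F_i.\tag{2}$$
Its minimisers are exactly the minimisers of $g$ among the assignments that minimise every $F_i$.

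**Sign rule.** *If the constraints force $x\in I(a,b)$, then $g$ may contain $\mu(a,x)$, $\mu(x,a)$ and $d(a,x)$ with rational coefficients of either sign.*

Indeed, by (1), $-\mu(a,x)$ and $-\mu(x,a)$ differ by constants from $\mu(x,b)$ and $\mu(b,x)$, respectively.

A *switch* is an ordered pair $ab$ of distinct points such that $\{a,b\}$ is definable. For switches, write
$$ab\sim a'b'\quad\text{if}\quad\{(a,a'),(b,b')\}\text{ is definable.}$$
This is an equivalence relation. Symmetry is clear. For reflexivity, minimise $d(x,y)$ subject to $x\in\{a,b\}$. For transitivity, impose the two given relations on $(x,y)$ and $(y,z)$, and project onto $(x,z)$. By definition, $ab\sim a'b'$ also implies $ba\sim b'a'$.

Call a switch $ab$ *reversible* if $ab\sim ba$.

**Lemma 1.** *If some switch is reversible, then $\mathrm{Ext}[\mu]$ is strongly NP-hard.*

*Proof.* We reduce from unweighted Max-Cut, which is NP-hard [6]. Let $ab\sim ba$, and let $G$ be a graph on $\{1,\dots,n\}$. Constrain $(x_i,y_i)\in\{(a,b),(b,a)\}$ for each vertex $i$. Let $g$ be the sum of $d(x_i,y_j)$ over the edges $ij$ with $i<j$.

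The term of an edge $ij$ is $0$ if $x_i\ne x_j$, and $d(a,b)>0$ otherwise. So the constrained minimisers of $g$ are the maximum cuts of $G$. The instance (2) uses $n$ copies of one fixed defining cost, and $N=O(n^2)$ suffices. Its size and its numbers are therefore polynomially bounded. ∎

**Lemma 2.** *If $ab$ and $a'b'$ are switches and*
$$d(a,a')+d(b,b')<d(a,b')+d(b,a'),$$
*then $ab\sim a'b'$.*

*Proof.* Constrain $x\in\{a,b\}$ and $y\in\{a',b'\}$. Encode them by the bits
$$\xi=d(a,x)/d(a,b),\qquad \eta=d(a',y)/d(a',b').$$
Let $\kappa>0$ be the difference between the two sides of the hypothesis. Then $d(x,y)$ equals $-\kappa\xi\eta$ plus an affine function of $\xi,\eta$. The sign rule lets us add any rational multiples of $\xi$ and $\eta$. So, up to a constant, we obtain
$$\tfrac{\kappa}{2}(\xi+\eta-2\xi\eta)=\tfrac{\kappa}{2}(\xi-\eta)^2.$$
Its minimisers are $(a,a')$ and $(b,b')$. ∎

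Taking $a'=a$ and $b'=c$ gives the following special case.

**Pivot.** *If $ab$ and $ac$ are switches and $a\notin I(b,c)$, then $ab\sim ac$, and hence $ba\sim ca$.*

In particular, suppose that the three pairs of a non-collinear triple $a,b,c$ are switches. Pivoting at $a$, $c$ and $b$ in turn gives a reversible switch:
$$ab\sim ac\sim bc\sim ba.\tag{3}$$

## 3. Proof of Theorem A

By Lemma 1, it suffices to find a reversible switch.

### (i) $\mu$ is not modular

We use the fact that $x\in I(a,b)$ implies $I(a,x)\cup I(x,b)\subseteq I(a,b)$, which follows from the triangle inequality.

Choose a medianless triple $a,b,c$ of least perimeter $d(a,b)+d(b,c)+d(c,a)$. It is non-collinear, since otherwise one of its points would be a median. By (3) and symmetry, it suffices to show that $ab$ is a switch.

Using the sign rule, minimise over $x\in I(a,b)$ the function
$$g(x)=d(c,x)+\lambda\, d(a,x),\qquad \lambda=\frac{d(c,a)-d(c,b)}{d(a,b)}.$$
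Here $g(a)=g(b)$, and $|\lambda|<1$ by non-collinearity. Suppose that some $x\in I(a,b)\setminus\{a,b\}$ has $g(x)\le g(a)=g(b)$. Then
$$\begin{aligned}
d(c,x)&\le d(c,b)+\lambda\, d(b,x)<d(c,b)+d(b,x),\\
d(c,x)&\le d(c,a)-\lambda\, d(a,x)<d(c,a)+d(a,x).
\end{aligned}$$
By the first line, the triple $a,x,c$ has smaller perimeter than $a,b,c$, so it has a median $m$. By the second line, $m\ne a$.

Now $m\in I(a,b)\cap I(a,c)$, so the perimeter of $m,b,c$ is less than that of $a,b,c$ by $2d(a,m)>0$. Hence $m,b,c$ has a median. Since $I(m,b)\subseteq I(a,b)$ and $I(m,c)\subseteq I(a,c)$, this is also a median of $a,b,c$, a contradiction.

So the minimisers of $g$ are exactly $a$ and $b$, and $ab$ is a switch.

### (ii) $H$ is not orientable

From now on we may assume that $\mu$ is modular. If $a,b$ are adjacent in $H$, then $I(a,b)=\{a,b\}$ by (1), so $ab$ is a switch.

Let $(p,q,r,s)$ be any 4-cycle of $H$. A median of $p,q,r$ lies in $\{p,q\}\cap\{q,r\}$, so it is $q$. Going around the cycle, we get
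$$q,s\in I(p,r),\qquad p,r\in I(q,s).\tag{4}$$
Thus $d(p,q)+d(q,r)=d(p,s)+d(s,r)$ and $d(q,p)+d(p,s)=d(q,r)+d(r,s)$. Adding and subtracting these equations gives
$$d(p,q)=d(s,r)=:\alpha,\qquad d(p,s)=d(q,r)=:\beta,\qquad d(p,r)=d(q,s)=\alpha+\beta.\tag{5}$$
Since $2\beta<2(\alpha+\beta)$, Lemma 2 gives $pq\sim sr$.

Suppose that no switch is reversible. Then reversal groups the equivalence classes into pairs. Choose one class from each pair, and direct an edge from $a$ to $b$ when $ab$ lies in a chosen class. Since $pq\sim sr$ in every 4-cycle, this shows that $H$ is orientable, a contradiction.

### (iii) $\mu$ is not directed orbit-invariant

Take a 4-cycle $(p,q,r,s)$ with $\mu(p,q)\ne\mu(s,r)$. It satisfies (4) and (5). The set $Q=I(p,r)\cap I(q,s)$ contains the four corners, and is definable by the constraint rule.

*The set $Q$ has no other point.* Let $x\in Q$, and say that $p$ is a corner nearest to $x$ in the metric $d$; the other cases are symmetric. A median of $x,p,q$ is $p$ or $q$, so by the choice of $p$ it is $p$. Thus $d(x,q)=d(x,p)+\alpha$. Likewise $d(x,s)=d(x,p)+\beta$. These two distances sum to $d(q,s)=\alpha+\beta$, so $x=p$.

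*Both diagonals are switches.* Give $p,q,r,s$ the coordinates $(\xi,\eta)=(0,0),(1,0),(1,1),(0,1)$. By (1), (4) and (5), for $x\in Q$ we have
$$\begin{aligned}
d(p,x)&=\alpha\xi+\beta\eta,\\
d(q,x)&=\alpha(1-\xi)+\beta\eta,\\
\mu(p,x)&=\mu(p,q)\,\xi+\mu(p,s)\,\eta+\bigl(\mu(s,r)-\mu(p,q)\bigr)\,\xi\eta.
\end{aligned}$$
The last coefficient is nonzero. So these three functions and the constants span $1,\xi,\eta,\xi\eta$, and hence all rational functions on $Q$. The sign rule allows each of the three with either sign. Therefore every nonempty subset of $Q$ is definable.

Now pivot at $p,q,s,p$ in turn:
$$pr\sim pq\sim sq\sim sp\sim rp.$$
Each pivot is valid because the moving end crosses an edge of $H$, and the interval of an edge contains no third point. So $pr$ is reversible. This completes the proof of Theorem A. ∎

## 4. The companion theorems

### Proof of Theorem B

By (3) and Lemma 1, it suffices to show that a biased pair $ab$ is a switch. On $I(a,b)$, the sign rule allows both $g$ and $-g$, where
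$$g(x)=\mu(b,a)\,\mu(a,x)-\mu(a,b)\,\mu(x,a).$$
By (1), $g(x)=\mu(a,x)\mu(b,x)-\mu(x,a)\mu(x,b)$. This vanishes at $a$ and $b$. At any other point of $I(a,b)$, it is positive if $R(a,x)>R(x,b)$ and negative if $R(a,x)<R(x,b)$. This also holds for infinite ratios, since neither ratio is $0/0$. So one of $g,-g$ has exactly the minimisers $a,b$. ∎

For Theorems C and D we need one observation.

**(P)** *For all $a,b$, some path in $H$ from $a$ to $b$ has $\mu$-length $\mu(a,b)$.*

Consider the sequences from $a$ to $b$ that have distinct consecutive terms and $\mu$-length $\mu(a,b)$. No point repeats in such a sequence, because a closed portion would have positive length and could be cut out. So there is one with the most terms. No point can be inserted in it, so it is a path in $H$.

### Proof of Theorem C

A function $f$ on a lattice is *submodular* if $f(x)+f(y)\ge f(x\wedge y)+f(x\vee y)$ for all $x,y$. It is a *valuation* if equality always holds. As in [8], we use the following result.

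> **Theorem** [12]. Fix a finite lattice and finitely many rational submodular functions on its powers. Nonnegative rational combinations of these functions, applied to tuples of variables, can be minimised in polynomial time.

Fixing an argument preserves submodularity. So it suffices to show that $\mu$ is submodular on $T\times T$.

We start with the classical construction of a valuation (cf. [1]). In a modular lattice, two distinct elements are both covered by their join if and only if both cover their meet. In that case the four elements form a 4-cycle of $H$.

Set $u=0$ at the least element, and $u(y)=u(x)+\mu(x,y)$ when $y$ covers $x$. This is well defined by induction. Indeed, if $y$ covers distinct $x,x'$ and $z=x\wedge x'$, then by orbit-invariance both choices give $u(z)+\mu(z,x)+\mu(z,x')$.

We prove $u(x)+u(y)=u(x\wedge y)+u(x\vee y)$ by induction on the size of the lattice interval $[x\wedge y,x\vee y]$. The identity is trivial for comparable $x,y$. If both cover $x\wedge y$, it is the computation just made. Otherwise we may assume $x\wedge y<z<x$ for some $z$. Then $z\wedge y=x\wedge y$, and modularity gives $x\wedge(z\vee y)=z$. The pairs $(z,y)$ and $(x,z\vee y)$ span smaller intervals, and their two identities add up to the required one.

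So $u$ is a nondecreasing valuation. In the same way, there is a nondecreasing valuation $v$ with $v(y)=v(x)+\mu(y,x)$ when $y$ covers $x$. Put $w=u+v$. We claim that
$$\mu(x,y)=w(x\vee y)-u(x)-v(y).\tag{6}$$

Call the right side $\nu(x,y)$. It is the $\mu$-length of a path going up from $x$ to $x\vee y$ and then down to $y$. Hence $\mu\le\nu$, with equality on edges. Since $w$ is a nondecreasing valuation,
$$w(x\vee y)+w(y\vee z)\ge w(y)+w(x\vee z).$$
This is the triangle inequality for $\nu$. Now (P) gives $\nu\le\mu$, proving (6).

For the same reason,
$$w(x\vee y)+w(x'\vee y')\ge w\bigl((x\wedge x')\vee(y\wedge y')\bigr)+w(x\vee x'\vee y\vee y').$$
So the first term of (6) is submodular on $T\times T$. The other two terms are valuations, so $\mu$ is submodular. ∎

### Proof of Theorem D

We solve a relaxation by one minimum cut and then remove overlaps. This adapts the uncrossing of isolating cuts [3]; see also [9].

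Let $o$ be the centre of the star. For a leaf $x$, put
$$\alpha_x=\mu(x,o),\qquad \beta_x=\mu(o,x),\qquad \sigma_x=\frac{\alpha_x-\beta_x}{\alpha_x+\beta_x}.$$
By (P), distinct leaves satisfy $\mu(x,y)=\alpha_x+\beta_y$ and $I(x,y)=\{x,o,y\}$. Call them *opposite* if they are not a biased pair. This means that $(\alpha_y,\beta_y)=\lambda(\beta_x,\alpha_x)$ for some $\lambda>0$, or equivalently that $\sigma_y=-\sigma_x$. Any three leaves are non-collinear, so by hypothesis two of them are opposite.

*Two classes of leaves.* Let $X$ be a maximal set of pairwise opposite leaves, and let $Y$ contain the other leaves. We claim that $Y$ is also pairwise opposite. Suppose that distinct $y,y'\in Y$ are not opposite. By maximality, some $x\in X$ is not opposite to $y$, and some $x'\in X$ is not opposite to $y'$. The hypothesis then makes $x$ opposite to $y'$, and $x'$ opposite to $y$. So $x\ne x'$, and $\sigma_{y'}=-\sigma_x=\sigma_{x'}=-\sigma_y$, a contradiction.

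*The relaxation.* Encode $\gamma$ by the sets $S_x=\gamma^{-1}(x)$, one for each leaf. These range over all families of disjoint subsets of $V$ with $S_x\cap T=\{x\}$. The objective is $\sum_x f_x(S_x)$, where
$$f_x(S)=\sum_{i\in S,\ j\notin S}\bigl(\alpha_x\,\omega(i,j)+\beta_x\,\omega(j,i)\bigr).$$
Each $f_x$ is the cut function of a directed network on $V$, so it is submodular. Relax disjointness by requiring $S_x\cap S_y=\emptyset$ only for $x\in X$ and $y\in Y$.

This relaxation is a minimum cut problem. Take disjoint copies of the networks, and reverse the arcs in those of $Y$. Represent $S_x$ by the source side for $x\in X$, and $S_y$ by the sink side for $y\in Y$. Merge each copy of a point of $T$ with the source or the sink, according to its prescribed side. Finally, for $i\in V$, $x\in X$ and $y\in Y$, add an arc of infinite capacity from the $x$-copy of $i$ to its $y$-copy.

*Removing overlaps.* Take an optimal relaxed solution, and suppose that $S_x$ meets $S_y$ for distinct leaves $x,y$. These leaves lie in the same class, so they are opposite. Hence $f_y(S)=\lambda f_x(V\setminus S)$ for all $S$, with $\lambda>0$. Submodularity of $f_x$, applied to $S_x$ and $V\setminus S_y$, gives
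$$f_x(S_x)+\lambda^{-1}f_y(S_y)\ \ge\ f_x(S_x\setminus S_y)+\lambda^{-1}f_y(S_y\setminus S_x).$$
So $S_x\cap S_y$ can be deleted from one of the two sets without increasing the objective. The intersection contains no point of $T$, so the relaxed constraints still hold.

Sets only shrink, so after one pass over all pairs of leaves they are disjoint. They then form an optimal solution of $\mathrm{Ext}[\mu]$. ∎
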